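\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Testing strict stationarity without a volatility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strict stationarity of a GARCH-type series is usually tested by fitting a parametric model and evaluating its Lyapunov exponent $\gamma$. This paper shows that no model has to be fitted. A single statistic, computed from the logarithms of the absolute returns, gives a test with power function $\Phi(\sqrt n\,\gamma/\sigma-z)+o(1)$, where $z$ is the normal critical value and $\sigma^2$ is a long-run variance. The approximation is uniform over a nonparametric class of stationary, critical and explosive processes. The class contains asymmetric power GARCH models of unknown order and power, with dependent innovations, hidden regimes or covariates. It also contains nonlinear GARCH and AR--ARCH models of unknown functional form. Only logarithmic moments are required. The test attains the semiparametric power envelope, even among tests that know the data to be GARCH$(1,1)$ with i.i.d.\ innovations. The exponent in our main regularity condition cannot be lowered.
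\end{abstract}

\section{Introduction}

Unit root testing in linear time series developed in three stages. Dickey and Fuller (1979) treated a parametric model, Phillips and Perron (1988) left the short-run dynamics unspecified, and Elliott, Rothenberg and Stock (1996) showed that this generality does not lower the Gaussian power envelope. For conditionally heteroscedastic series, the corresponding theory has largely remained at the first stage.

Building on the work of Jensen and Rahbek (2004) on the quasi-maximum likelihood estimator (QMLE), Francq and Zako\"ian (2012) obtained a strict stationarity test for the GARCH$(1,1)$ model. Francq and Zako\"ian (2013), hereafter FZ, extended it to
\begin{equation}\label{fz}
\epsilon_t=h_t^{1/\delta}\eta_t,\qquad h_{t+1}=\omega+a(\eta_t)h_t,\qquad
a(x)=\alpha_+(x^+)^\delta+\alpha_-(x^-)^\delta+\beta,
\end{equation}
where $x^\pm=\max(\pm x,0)$ and $(\eta_t)$ is i.i.d.\ with $E\eta_t^2=1$. This model has a stationary solution if and only if $E\log a(\eta_1)<0$. Their statistic estimates this expectation from the QMLE and its residuals. Guo, Li and Li (2019) followed a similar route for the first-order double autoregression.

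Such a test relies on the correct order, the correct functional form and independent innovations. Each new model also calls for a new estimation theory on both sides of the boundary and on the boundary itself. FZ close their paper by describing the difficulties that already arise for ARCH$(2)$; see Chan and Ng (2009) for the explosive GARCH$(p,q)$ case. Less is known without a model. Francq and Zako\"ian (2012) studied their statistic under certain misspecifications, away from the boundary. Bandi and Corradi (2014) and Trapani (2021) proposed randomized tests based on rates of divergence. To our knowledge, no model-free test has been shown to have the local power of a parametric one.

Our first result is the construction of a statistic $T_n$, involving no model, such that for every $x$
\begin{equation}\label{main}
\sup_{P\in\cP}\Big|P(T_n\le x)-\Phi\Big(x-\frac{\sqrt n\,\gamma(P)}{\sigma(P)}\Big)\Big|\to0 .
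\end{equation}
Here $\cP$ is a large nonparametric class, $\gamma(P)$ is the exponent whose sign decides stability, and $\Phi$ is the standard normal distribution function. Formula \eqref{main} gives at once the uniform level, the consistency and the local power of the tests. Our second result is that this power is optimal. In particular, when the innovation law is unknown, knowing that the data follow \eqref{fz} is of no asymptotic value for testing stationarity.

The construction rests on the fact that log-volatility behaves like a random walk with drift $\gamma$, pushed upward when it is low. The parametric approach uses the model to estimate this push and subtract it. If there is no intercept there is no push, and $n^{-1}\log|\epsilon_n/\epsilon_1|$ estimates $\gamma$, as observed by Li, Guo and Zhu (2019). In general the push is as large as the signal. We remove it by a device modelled on L\'evy's downcrossing construction of Brownian local time [see M\"orters and Peres (2010), Chapter 6]. The proofs also borrow the martingale approximation of Gordin (1969), the projective treatment of positive matrices in Hennion (1997), the drift method of Lamperti (1963), and the use of a Poisson equation for the direction of the state in Cline and Pu (2004).

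Section~\ref{s2} defines the class $\cP$. The estimator of $\gamma$ is studied in Section~\ref{s3} and the tests in Section~\ref{s4}. Section~\ref{s5} deals with optimality. All proofs are collected in Section~\ref{s6}, and Section~\ref{s7} discusses what remains open.

\section{Explosivity in two nonparametric families}\label{s2}

We observe $\epsilon_1,\dots,\epsilon_n$, possibly vector valued, and put $y_t=\log|\epsilon_t|$. All processes are adapted to a filtration $(\F_t)$, which may be larger than that of the observations. Fix constants $K\ge1$, $p>2$ and $c>0$. The data are linked to an unobserved log-scale $X_t$ by the following assumption only.

\medskip\noindent
\textbf{A1:} $E|X_0|^p\le K$ and $E|y_t-X_t|^p\le K$ for all $t\ge1$.

\medskip\noindent
Any other observable $y_t$ satisfying A1 may be used, for instance the logarithm of a moving average of the $|\epsilon_t|$. We consider two kinds of dynamics for $X_t$.

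\subsection{Affine recursions with dependent coefficients}

For a nonnegative vector or matrix, $|\cdot|$ is the sum of the entries. In the \emph{affine family},
\begin{equation}\label{aff}
X_t=\delta^{-1}\log|V_t|,\qquad V_t=A_tV_{t-1}+B_t ,
\end{equation}
where $V_t,B_t\in[0,\infty)^d$, the $d\times d$ matrices $A_t$ are nonnegative, $d\le K$ and $1/K\le\delta\le K$. We assume:

\medskip\noindent
\textbf{B1:} $(A_t)_{t\in\mathbb Z}$ is strictly stationary. The strong mixing coefficient between $\F_t$ and $\sigma(A_s,s>t+j)$ is at most $Ke^{-j/K}$.

\smallskip\noindent
\textbf{B2:} For some $r\le K$, the variable $\log^+|A_1|$ and the logarithms of all entries of $A_r\cdots A_1$ have $L^{p+c}$ norm at most $K$.

\smallskip\noindent
\textbf{B3:} $E\big|\log|B_t|\big|^p\le K$ for all $t\ge1$.

\medskip\noindent
The intercept $B_t$ need not be stationary and may depend on the past in any way. We set
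\[
\gamma=\lim_{t\to\infty}\frac{E\log|A_t\cdots A_1|}{\delta t},\qquad
\sigma^2=\lim_{t\to\infty}\frac{\Var\log|A_t\cdots A_1|}{\delta^2t}.
\]

\noindent\textbf{Example 1.} Let $\epsilon_t=h_t^{1/\delta}\eta_t$ and $h_{t+1}=\omega_t+\sum_{i=1}^da_{i,t+1-i}h_{t+1-i}$, with fixed positive initial values. Assume that the nonnegative vectors $(a_{1t},\dots,a_{dt})$ are stationary and mixing as in B1, and that $\omega_t$ is bounded away from zero. Assume also that $\log a_{1t}$, $\log a_{dt}$, $\log^+a_{it}$, $\log\omega_t$ and $\log|\eta_t|$ are bounded in $L^{p+c}$. The choice $a_{it}=\alpha_{i+}(\eta_t^+)^\delta+\alpha_{i-}(\eta_t^-)^\delta+\beta_i$ gives the version of \eqref{fz} of arbitrary order. The innovations may be dependent and have infinite variance, the coefficients may switch with a hidden Markov chain, and $\omega_t$ may contain covariates or breaks.

\subsection{Asymptotically homogeneous dynamics}

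In the \emph{homogeneous family} there is no recursion. We only ask that the dynamics become scale invariant at high levels. Let $X_t\ge0$, and let $U_t$ be an auxiliary process in a standard Borel space, such as a direction or a regime. Let $\mu_t$ be the conditional law of $(X_{t+1}-X_t,U_{t+1})$ given $\F_t$. We assume that, for some Markov kernel $\Pi_u(dz,du')$ and a given integer-valued function $m(\cdot)$, the following hold almost surely.

\medskip\noindent
\textbf{C1:} $\int|z|^p\,d\mu_t\le K$, and $\int|z|^p\,d\Pi_u\le K$ for all $u$.

\smallskip\noindent
\textbf{C2:} For all measurable $\varphi(z,u')$ that are $1$-Lipschitz in $z$ and satisfy $|\varphi|\le1+|z|$,
\[
\Big|\int\varphi\,d\mu_t-\int\varphi\,d\Pi_{U_t}\Big|\le K(1+X_t)^{-1-c}.
\]

\noindent
\textbf{C3:} The chain $u\mapsto u'$ defined by $\Pi$ has an invariant law $\pi$. From any starting point, its law after $j$ steps is within $Ke^{-j/K}$ of $\pi$ in total variation.

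\smallskip\noindent
\textbf{C4:} For every $x$, $P(\max_{1\le j\le m(x)}X_{t+j}>x\mid\F_t)\ge1/m(x)$.

\medskip\noindent
At low levels these conditions only bound the jumps and exclude traps. The process need not be Markov or time homogeneous. Let $\gamma=\iint z\,d\Pi_u\,\pi(du)$. By C3, for each bounded $g$ the series $\tilde g=\sum_{j\ge0}(\Pi^jg-\pi g)$ is a bounded solution of the Poisson equation $\tilde g-\Pi\tilde g=g-\pi g$. Let $G$ be this solution for $g(u)=\int z\,d\Pi_u$, and put
\[
\chi(u,z,u')=z-\gamma+G(u')-G(u),\qquad v(u)=\int\chi^2\,d\Pi_u,\qquad\sigma^2=\pi v .
\]
Then $\int\chi\,d\Pi_u=0$ for all $u$, and $\sigma^2$ is the long-run variance of the increments under $\Pi$.

\medskip\noindent\textbf{Example 2.} Let $\epsilon_t=h_t^{1/\delta}\eta_t$ and $h_{t+1}=F(h_t,\eta_t)\ge\underline h>0$, with $h_1\ge\underline h$ fixed, $(\eta_t)$ i.i.d.\ and $F$ unknown. Assume that for some function $a$, the variables $\log a(\eta_1)$ and $\log|\eta_1|$ are in $L^p$ and
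\[
\big\|\log F(h,\eta_1)-\log\{a(\eta_1)h\}\big\|_p\le K(1+\log^+h)^{-1-c}.
\]
Assume also C4, which holds if $\inf_hP\{F(h,\eta_1)>x\}>0$ for all $x$. In the usual smooth transition and quadratic GARCH models, the left-hand side decreases like a power of $h$.

\medskip\noindent\textbf{Example 3.} Let $\epsilon_{t+1}=g(V_t)+s(V_t)\eta_{t+1}$, where $V_t=(\epsilon_t,\dots,\epsilon_{t-d+1})$, $V_0$ is fixed, and $d$, $g$, $s$ are unknown. Assume that $|g(v)|\le K(1+\|v\|)$ and $1/K\le s(v)/(1+\|v\|)\le K$. Assume that $g$ and $s$ are within $K(1+\|v\|)^{1-1/K}$ of measurable functions $g_\infty$ and $s_\infty$ that are positively homogeneous of degree one. Let $(\eta_t)$ be i.i.d., with $\log^+|\eta_1|\in L^p$ and a positive $C^1$ density $f$ such that $\int(1+|x|)|f'(x)|\,dx<\infty$. Double autoregressions of any order and threshold AR--ARCH models of the kind studied by Cline and Pu (2004) have this form.

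\medskip
The three examples are checked in Section~\ref{compl}.

\subsection{The sign of $\gamma$}

Let $\cP=\cP(K,p,c,m)$ be the set of laws that satisfy A1, belong to one of the two families, and have $\sigma\ge1/K$.

\begin{prop}\label{sign}
Let $P\in\cP$.
\begin{enumerate}
\item[(i)] If $\gamma<0$, then $\sup_nn^{-1}\sum_{t=1}^nP(|y_t|>x)\to0$ as $x\to\infty$.
\item[(ii)] If $\gamma\ge0$, then $n^{-1}\sum_{t=1}^nP(y_t\le x)\to0$ as $n\to\infty$, for every $x$.
\end{enumerate}
\end{prop}

Thus $\gamma\ge0$ rules out stationarity, while $\gamma<0$ gives stability. For time-homogeneous models, stability yields a strictly stationary solution in the usual way. This is so when $(A_t,B_t)$ is stationary and ergodic [Bougerol and Picard (1992)]. It is also so when $(X_t,U_t)$ is an irreducible Markov chain for which the sets $\{X\le x\}$ are petite, by Foster's criterion applied to $X+G(U)$ [Meyn and Tweedie (1993), Chapter 11].

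\section{Asymptotic properties of a model-free estimator}\label{s3}

Choose a sequence $b=b_n$ such that
\begin{equation}\label{b}
b/\sqrt n\to0,\qquad b/n^{1/p}\to\infty,\qquad b^{1+c}/\sqrt n\to\infty .
\end{equation}
The choice $b=\sqrt n/\log n$ is admissible whatever the constants defining $\cP$. Let $Y_t=y_t-\min_{1\le s\le t}y_s$. Define $I_1=0$ and, for $t\ge2$,
\[
I_t=\begin{cases}1,&Y_t>2b,\\ I_{t-1},&b<Y_t\le2b,\\ 0,&Y_t\le b.\end{cases}
\]
A maximal run of dates with $I_t=1$ is called a \emph{spell}. A spell opens when $Y_t$ rises above $2b$ and closes when it falls to $b$. Our estimator is the mean growth rate of $y_t$ during spells:
\[
\hat\gamma_n=\frac1{N_n}\sum_{t=1}^{n-1}I_t(y_{t+1}-y_t),\qquad N_n=\sum_{t=1}^{n-1}I_t .
\]
Let $k=\lceil b^2\rceil$. Let $J_n$ be the set of $j\ge1$ such that $(j+1)k\le n$ and $I_t=1$ for $jk\le t<(j+1)k$. Put
\[
\hat\sigma_n^2=\frac1{N_n}\sum_{j\in J_n}\big(y_{(j+1)k}-y_{jk}-k\hat\gamma_n\big)^2 .
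\]
We use the conventions $0/0=0$ and $\pm x/0=\pm\infty$ for $x>0$. Neither estimator depends on the unit in which returns are measured.

\begin{theo}\label{est}
Assume \eqref{b}. Let $P_n\in\cP$ be any sequence whose parameters $(\gamma_n,\sigma_n)$ satisfy $\liminf\sqrt n\,\gamma_n>-\infty$. Under $P_n$, we have $N_n/n\to1$ and $\hat\sigma_n/\sigma_n\to1$ in probability, and
\[
\sqrt n\,(\hat\gamma_n-\gamma_n)/\sigma_n\stackrel{d}{\to}\mathcal N(0,1).
\]
In the affine family we also have
\begin{equation}\label{oracle}
n\hat\gamma_n=\delta^{-1}\log|A_n\cdots A_1|+o_P(\sqrt n).
\end{equation}
\end{theo}

By \eqref{oracle}, the returns reveal the norm of the product of the unobserved matrices, although even their dimension is unknown.

The proof has two ingredients. First, when $\gamma$ is not far below zero, the process spends a vanishing fraction of its time at low levels. Discarding these dates costs nothing, and it removes the part of the dynamics that would have to be modelled. Second, the dates are selected from the noisy $y_t$, so each opening or closing of a spell creates a bias. A single threshold would be crossed about $\sqrt n$ times, and the total bias would be of the same order as the signal. With two thresholds a distance $b$ apart, there are only $O_P(\sqrt n/b)$ spells, and inside a spell the noise telescopes.

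\section{Testing}\label{s4}

We consider the two problems
\begin{equation}\label{H1}
H_0:\gamma<0\quad\text{against}\quad H_1:\gamma\ge0,
\end{equation}
\begin{equation}\label{H2}
H_0:\gamma\ge0\quad\text{against}\quad H_1:\gamma<0 .
\end{equation}
Define
\[
T_n=\sqrt{N_n}\,\hat\gamma_n/\hat\sigma_n\quad\text{if }N_n\ge n/2,\qquad T_n=-\infty\quad\text{otherwise}.
\]

\begin{theo}\label{test}
Under \eqref{b}, the convergence \eqref{main} holds for every $x\in\mathbb R$.
\end{theo}

For a level $\underline\alpha\in(0,1)$, let $z_{\underline\alpha}=\Phi^{-1}(1-\underline\alpha)$, $\mathrm C^{\rm ST}=\{T_n>z_{\underline\alpha}\}$ and $\mathrm C^{\rm NS}=\{T_n\le-z_{\underline\alpha}\}$.

\begin{cor}
Uniformly over $\cP$,
\[
P(\mathrm C^{\rm ST})=\Phi(\sqrt n\,\gamma/\sigma-z_{\underline\alpha})+o(1),\qquad
P(\mathrm C^{\rm NS})=\Phi(-\sqrt n\,\gamma/\sigma-z_{\underline\alpha})+o(1).
\]
These critical regions therefore have uniform asymptotic level $\underline\alpha$ for \eqref{H1} and \eqref{H2}, respectively. Their power tends to one along all alternatives with $\sqrt n|\gamma|\to\infty$.
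\end{cor}

The test $\mathrm C^{\rm NS}$ is consistent outside $\cP$ as well. For any strictly stationary sequence with $E|y_t|^p<\infty$ we have $\max_{t\le n}Y_t=o_P(b)$, so that $T_n=-\infty$ with probability tending to one.

In model \eqref{fz} with $\gamma=0$, equation \eqref{oracle} gives
\[
T_n=\frac{\sum_{t=1}^n\log a(\eta_t)}{\{n\Var\log a(\eta_1)\}^{1/2}}+o_P(1).
\]
This is the expansion that FZ derive for their QMLE-based statistic. We obtain it without their moment condition $E\eta_1^4<\infty$ and without their boundary condition A2. The second point matters, because A2 fails whenever $\beta>0$ and $a(\eta_1)$ is nondegenerate; see Section~\ref{compl}.

\section{Optimality issues}\label{s5}

\subsection{The power envelope}

Fix a law $P_0\in\cP$ in the homogeneous family with $\gamma=0$ and $E(|y_t-X_t|^p\mid\F_{t-1})\le K$. For functions of $(u,z,u')$, put
\[
\langle\psi,\psi'\rangle=\int\Cov_{\Pi_u}(\psi,\psi')\,\pi(du),\qquad\|\psi\|^2=\langle\psi,\psi\rangle ,
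\]
so that $\|\chi\|=\sigma$. Let $\Psi$ be a linear space of bounded measurable functions $\psi$, continuously differentiable in $z$, with $(1+|z|)|\partial\psi/\partial z|$ bounded. We require that $\chi$ lie in the closure of $\Psi$ for $\|\cdot\|$. The space of all such functions qualifies, since it contains $L\tanh(\chi/L)$ for every $L>0$.

For $\psi\in\Psi$, write $\psi_t=\psi(U_{t-1},X_t-X_{t-1},U_t)$. Let $P_{n,\psi}$ be obtained from $P_0$ by multiplying the conditional law at each date $t\ge1$, given $\F_{t-1}$, by
\[
\frac{1+\psi_t/\sqrt n}{E_0(1+\psi_t/\sqrt n\mid\F_{t-1})}.
\]
The next result says that our tests are asymptotically uniformly most powerful, in the sense of Choi, Hall and Schick (1996).

\begin{theo}\label{opt}
For each $\psi\in\Psi$, the laws $P_{n,\psi}$ belong for large $n$ to a fixed class $\cP$, and $\sqrt n\,\gamma(P_{n,\psi})\to\langle\psi,\chi\rangle$. Let $\phi_n$ be $\F_n$-measurable tests such that $\limsup E_{n,\psi}\phi_n\le\underline\alpha$ whenever $\langle\psi,\chi\rangle<0$. Then, for every $\psi\in\Psi$ with $\langle\psi,\chi\rangle>0$,
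\[
\limsup_{n\to\infty}E_{n,\psi}\phi_n\le\Phi\big(\langle\psi,\chi\rangle/\sigma-z_{\underline\alpha}\big)=\lim_{n\to\infty}P_{n,\psi}(\mathrm C^{\rm ST}).
\]
The symmetric statement holds for \eqref{H2} and $\mathrm C^{\rm NS}$.
\end{theo}

The competing tests may even use the unobserved $(X_t,U_t)$. In model \eqref{fz}, the bound is already reached without leaving the model.

\begin{cor}\label{free}
Let $P_0$ be given by \eqref{fz}, with $\beta>0$, $E\log a(\eta_1)=0$, $\Var\log a(\eta_1)>0$ and $\log|\eta_1|\in L^p$. Theorem~\ref{opt} applies with $\Psi$ equal to the bounded functions of $\eta_t$. All the laws $P_{n,\psi}$ are then of the form \eqref{fz}, with the same $\delta$ and i.i.d.\ innovations.
\end{cor}

\subsection{Limits of model-free inference}

Neither the rate in C2 nor the restriction on $\gamma_n$ in Theorem~\ref{est} can be dropped.

\begin{prop}\label{sharp}
Let $K$ and $m(\cdot)$ be large enough.
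\begin{enumerate}
\item[(i)] If $c=0$ is allowed in \textup{C2}, no sequence of statistics satisfies \eqref{main}.
\item[(ii)] If $c>0$, there is $\kappa>0$ such that every sequence of estimators $\tilde\gamma_n$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{P\in\cP,\ \gamma<0}P\{|\tilde\gamma_n-\gamma|\ge\kappa(\log n)^{-1-c}\}\ge1/2 .
\]
\end{enumerate}
\end{prop}

Without a model, a negative exponent can therefore be estimated at a logarithmic rate at best, while its sign can be tested at the parametric rate.

\section{Proofs and complementary results}\label{s6}

We work along a sequence $P_n\in\cP$ and omit the index $n$ from $\gamma$ and $\sigma$. The letter $C$ denotes positive constants depending only on $(K,p,c,m)$. The letter $\ell$ denotes nonnegative random variables that are $O_P(n^{1/p})$ and do not depend on any date. Both may change from line to line. The maximum over $t\le n$ of variables bounded in $L^p$ is such an $\ell$. By \eqref{b}, $\ell=o_P(b)$.

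\subsection{A martingale observed during spells}

In each family we shall construct an $(\F_t)$-martingale $M_t=\sum_{s=1}^t\xi_s$ such that
\begin{equation}\label{mom}
\sup_tE|\xi_t|^p\le C
\end{equation}
and such that, with probability tending to one,
\begin{equation}\label{path}
|y_t-y_s-\gamma(t-s)-(M_t-M_s)|\le\ell+(t-s)e_n\quad\text{whenever }I_s=\dots=I_{t-1}=1 .
\end{equation}
Here $1\le s<t\le n$, and $e_n=o(n^{-1/2})$ is deterministic. Put $\Delta_j=M_{(j+1)k}-M_{jk}$ for $0\le j<\lfloor n/k\rfloor$. We shall also use the condition
\begin{equation}\label{var}
\frac1n\sum_jE\big|E(\Delta_j^2\mid\F_{jk})-k\sigma^2\big|\to0 .
\end{equation}

\begin{lem}\label{clt}
Under \eqref{mom} and \eqref{var}, the process $M_{\lfloor n\cdot\rfloor}/(\sigma\sqrt n)$ converges weakly to a standard Brownian motion on $[0,1]$, and $n^{-1}\sum_j\Delta_j^2-\sigma^2\to0$ in probability.
\end{lem}

\begin{proof}
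By Burkholder's inequality, $E\max_{i\le k}|M_{jk+i}-M_{jk}|^p\le Ck^{p/2}$. The sum of these bounds over $j$ is $o(n^{p/2})$, because $k=o(n)$. Hence the fluctuations inside blocks are negligible, and the array $\Delta_j/\sqrt n$ satisfies Lyapunov's condition. The first claim follows from \eqref{var} and the martingale invariance principle [Hall and Heyde (1980)]. The variables $\{\Delta_j^2-E(\Delta_j^2\mid\F_{jk})\}/k$ are martingale differences bounded in $L^{p/2}$, so their average tends to zero. This gives the second claim.
\end{proof}

\begin{lem}\label{spell}
Assume \eqref{mom} and \eqref{path}. Let $D_n$ be the number of spells in $\{1,\dots,n-1\}$.
\begin{enumerate}
\item[(i)] $bD_n=O_P(\sqrt n+n\gamma^-)$.
\item[(ii)] If $\sqrt n\,\gamma\to-\infty$, then $T_n\to-\infty$ in probability.
\item[(iii)] If $\sqrt n\,\gamma$ is bounded below, $N_n/n\to1$ in probability and \eqref{var} holds, then $n(\hat\gamma_n-\gamma)=M_n+o_P(\sqrt n)$ and $\hat\sigma_n-\sigma=o_P(1)$.
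\end{enumerate}
\end{lem}

\begin{proof}
Let $M_n^I=\sum_{t<n}I_t\xi_{t+1}$. Since $I_t$ is $\F_t$-measurable, both $M_n^I$ and $\max_{t\le n}|M_t|$ are $O_P(\sqrt n)$.

Let $\{s,\dots,t-1\}$ be a spell other than the last. Then $Y_s>2b$ and $Y_t\le b$. The running minimum does not increase, so $y_t-y_s<-b$. The increments of $M$ over these $D_n-1$ spells add up to $M_n^I$ minus the increment over the last spell. Summing \eqref{path} over them gives, when $D_n\ge1$,
\[
(b-\ell)(D_n-1)\le n\gamma^-+|M_n^I|+2\max_{t\le n}|M_t|+ne_n .
\]
This proves (i). Summing \eqref{path} over all spells, and using (i) together with $\ell=o_P(b)$, we obtain
\begin{equation}\label{exp}
N_n(\hat\gamma_n-\gamma)=M_n^I+o_P(\sqrt n+n\gamma^-).
\end{equation}
Next apply \eqref{path} to the blocks indexed by $J_n$, of which there are at most $N_n/k$. Minkowski's inequality gives
\begin{equation}\label{sig}
\Big|\hat\sigma_n-\Big(\frac1{N_n}\sum_{j\in J_n}\Delta_j^2\Big)^{1/2}\Big|
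\le\frac{\ell}{\sqrt k}+\sqrt k\,e_n+\sqrt k\,|\hat\gamma_n-\gamma|=o_P(1)+\sqrt k\,|\hat\gamma_n-\gamma| .
\end{equation}

For (ii), it is enough to consider the event $\{N_n\ge n/2\}$. On this event, \eqref{exp} gives $\hat\gamma_n=\gamma\{1+o_P(1)\}$. Then \eqref{sig} gives $\hat\sigma_n=O_P(1+\sqrt k|\gamma|)=o_P(\sqrt n|\gamma|)$, and (ii) follows.

For (iii), H\"older's inequality yields
\[
E\Big\{\sum_{t<n}(1-I_t)\xi_{t+1}\Big\}^2\le Cn\{1-EN_n/n\}^{1-2/p}=o(n).
\]
Together with \eqref{exp}, this proves the expansion of $\hat\gamma_n$. A block with index $j\ge1$ outside $J_n$ either has $I_t=0$ throughout or contains a change of $I_t$. The number of indices outside $J_n$ is thus at most $(n-N_n)/k+2D_n+1$. This is $o_P(n/k)$, since $kD_n/n=O_P(b/\sqrt n)$. As $E|\Delta_j|^p\le Ck^{p/2}$, H\"older's inequality shows that $\sum_{j\notin J_n}\Delta_j^2=o_P(n)$. We conclude by \eqref{sig} and Lemma~\ref{clt}.
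\end{proof}

\subsection{The affine family}

\begin{lem}\label{laff}
In the affine family, $\sigma\le C$ and \eqref{mom}--\eqref{var} hold for a martingale $M$ such that $\delta^{-1}\log|A_n\cdots A_1|=n\gamma+M_n+O_P(1)$. If $\sqrt n\,\gamma$ is bounded below, then $N_n/n\to1$ in probability.
\end{lem}

\begin{proof}
To lighten the notation we take $\delta=1$. Write $A_{t,s}=A_t\cdots A_{s+1}$, with $A_{s,s}$ the identity, and let
\[
\Lambda_s=\max_{i,j}|\log(A_{s+r,s})_{ij}|+\sum_{i=1}^r\log^+|A_{s+i}| .
\]
By B2, $\|\Lambda_s\|_{p+c}\le C$, and no $A_t$ has a zero row or column. Let $v,v'\ge0$ be vectors with $|v|=|v'|=1$. The entries of $A_{s+r,s}v$ lie in $[e^{-\Lambda_s},e^{\Lambda_s}]$. By submultiplicativity we also have $\big|\log|A_{t,s}v|\big|\le\Lambda_s$ for $0\le t-s\le r$. Hence
\begin{equation}\label{quasi}
\big|\log|A_{t,s}v|-\log|A_{t,s}v'|\big|\le2\Lambda_s\qquad\text{for all }t\ge s .
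\end{equation}

\emph{Step 1: a stationary direction.} We use Birkhoff's theorem [Seneta (1981), Chapter 3]. A matrix with entries in $[e^{-\Lambda},e^\Lambda]$ maps the nonnegative cone into a set of diameter at most $4\Lambda$ in Hilbert's projective metric, and it contracts that metric by the factor $\tanh\Lambda$. A nonnegative matrix without zero rows does not expand the metric. The image of the cone under $A_{t,t-j}$ therefore has diameter at most
\[
4\Lambda_{t-j}\prod_{i=1}^{\lfloor j/r\rfloor-1}\tanh\Lambda_{t-j+ir}\qquad(j\ge r).
\]
We have $E\tanh\Lambda_s\le1-1/C$. Keeping one factor in every $\lceil\sqrt j\rceil$ and using B1, we see that the product has mean at most $Ce^{-\sqrt j/C}$. By H\"older's inequality, the diameter obeys a bound of the same form in $L^p$.

These nested images thus shrink to one direction. Its unit vector $u_t$ is stationary, adapted, and satisfies $u_t=A_tu_{t-1}/|A_tu_{t-1}|$. Put $f_t=\log|A_tu_{t-1}|$. Unit vectors at Hilbert distance $\rho$ have coordinate ratios in $[e^{-\rho},e^\rho]$. Hence $f_t$ is within $Ce^{-\sqrt j/C}$ in $L^p$ of
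\[
f_t^{(j)}=\log\big(|A_{t,t-j}\mathbf 1|/|A_{t-1,t-j}\mathbf 1|\big),
\]
which depends only on $A_{t-j+1},\dots,A_t$. Both variables are bounded in absolute value by $\Lambda_{t-1}$.

\emph{Step 2: the martingale.} Let $\alpha$ be the strong mixing coefficient between a variable $Z$ and a $\sigma$-field $\F$. Lemma 2.1 of McLeish (1975) states that
\begin{equation}\label{mcl}
\|E(Z\mid\F)-EZ\|_q\le6\alpha^{1/q-1/q'}\|Z\|_{q'},\qquad1\le q\le q' .
\end{equation}
Applying this to $f_{t+j}^{(\lceil j/2\rceil)}$ gives $\|E(f_{t+j}\mid\F_t)-Ef_1\|_p\le Ce^{-\sqrt j/C}$. In particular, the autocovariances of $(f_t)$ are summable, uniformly over the family. By \eqref{quasi}, $\sum_{i=1}^tf_i=\log|A_{t,0}u_0|$ differs from $\log|A_{t,0}|$ by at most $2\Lambda_0+\log d$. Therefore $\gamma=Ef_1$, $\sigma\le C$, and $k^{-1}\Var\sum_{i=1}^kf_i-\sigma^2\to0$ uniformly.

Let $g_t=\sum_{j\ge1}E(f_{t+j}-\gamma\mid\F_t)$, which is bounded in $L^p$. The variables $\xi_t=f_t-\gamma+g_t-g_{t-1}$ are martingale differences and satisfy \eqref{mom}. The stated expansion of $\log|A_{n,0}|$ follows.

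To obtain \eqref{var}, put $i_0=\lceil\sqrt k\rceil$ and
\[
Z=k^{-1/2}\sum_{i=2i_0+1}^k\big(f_{jk+i}^{(i_0)}-\gamma\big).
\]
Then $\|Z-\Delta_j/\sqrt k\|_p\to0$ and $EZ^2-\sigma^2\to0$, uniformly in $j$. The variable $Z$ depends only on the $A_s$ with $s>jk+i_0$. Inequality \eqref{mcl}, applied to $Z^2$ with $q=1$ and $q'=p/2$, now gives \eqref{var}.

\emph{Step 3: reflection.} Put $S_t=\gamma t+M_t$ and $B_0=V_0$. By nonnegativity, $|V_t|=\sum_{s=0}^t|A_{t,s}B_s|$. By \eqref{quasi},
\begin{equation}\label{terms}
\big|\log|A_{t,s}B_s|-(S_t-S_s)\big|\le\big|\log|B_s|\big|+2\Lambda_s+|g_s|+|g_t| .
\end{equation}
Let $\bar S_t=\max_{0\le s\le t}(S_t-S_s)$. It follows from \eqref{terms} and A1 that $|y_t-\bar S_t|\le\ell$ for $t\le n$. Since $\bar S_t\ge0$ and $y_1\le\ell$, we also have $|Y_t-\bar S_t|\le\ell$.

The increments of $S$ are at most $\ell$ in absolute value. So if $I_s=\dots=I_{t-1}=1$, then $\bar S_i\ge b-\ell$ for $s\le i\le t$. On the event $\{\ell<b\}$ this forces $\bar S_t-\bar S_s=S_t-S_s$. Thus \eqref{path} holds with $e_n=0$.

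Finally, let $\gamma\ge-\kappa/\sqrt n$. Replacing $\gamma$ by $-\kappa/\sqrt n$ can only decrease $\bar S$. After this replacement, and along any subsequence on which $\sigma$ converges, Lemma~\ref{clt} shows that $\bar S_{\lfloor n\cdot\rfloor}/\sqrt n$ converges weakly to a reflected Brownian motion with drift. The zero set of that process has Lebesgue measure zero. Since $I_t=0$ implies $\bar S_t\le2b+\ell=o_P(\sqrt n)$, we get $N_n/n\to1$.
\end{proof}

If B3 is replaced by $B_t\equiv0$, then $|y_t-S_t|\le\ell$ and again $|Y_t-\bar S_t|\le\ell$, so the lemma still holds. Theorems~\ref{est} and~\ref{test} therefore extend to GARCH models without intercept and to stochastic volatility models whose log-volatility is a random walk.

\subsection{The homogeneous family}

\begin{lem}\label{lhom}
In the homogeneous family, $\sigma\le C$, and \eqref{mom} and \eqref{path} hold. If $\sqrt n\,\gamma$ is bounded below, then \eqref{var} holds, $N_n/n\to1$ in probability, and $n^{-1}\sum_{t<n}g(U_t)-\pi g\to0$ in probability for bounded $g$.
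\end{lem}

\begin{proof}
\emph{Step 1: drift and variance.} By C1 and C3, the quantities $\gamma$, $G$, $v$ and $\sigma$ are bounded by $C$. Put $W_t=X_t+G(U_t)$ and $\xi_{t+1}=W_{t+1}-E(W_{t+1}\mid\F_t)$. Then \eqref{mom} holds, and C2 gives
\begin{equation}\label{drift}
|E(W_{t+1}-W_t\mid\F_t)-\gamma|\le C(1+X_t)^{-1-c}.
\end{equation}
For $L\ge1$, the function $\min(\chi^2,L^2)$ is bounded and Lipschitz in $z$. By C1, its integral differs from that of $\chi^2$ by at most $CL^{2-p}$, under both $\mu_t$ and $\Pi_{U_t}$. Hence $|E(\xi_{t+1}^2\mid\F_t)-v(U_t)|\le\rho(X_t)$. Here and below, $\rho$ is a bounded function that vanishes at infinity and depends only on the class. Let $H$ solve the Poisson equation for $v$. A further use of C2 gives
\begin{equation}\label{qv}
\big|E\{\xi_{t+1}^2+H(U_{t+1})-H(U_t)\mid\F_t\}-\sigma^2\big|\le\rho(X_t).
\end{equation}
Since $X_t\ge0$ and $y_1\le\ell$, assumption A1 gives $|Y_t-X_t|\le\ell$ for $t\le n$. With probability tending to one we thus have, for all $t\le n$,
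\begin{equation}\label{onoff}
I_t=1\ \Rightarrow\ X_t\ge b/2,\qquad\qquad X_t>3b\ \Rightarrow\ I_t=1 .
\end{equation}
The first implication and \eqref{drift} give \eqref{path} with $e_n=Cb^{-1-c}$, which is $o(n^{-1/2})$ by \eqref{b}.

\emph{Step 2: the time needed to leave low levels.} From now on $\sqrt n\,\gamma$ is bounded below, so that $b\gamma^-\to0$. We claim that, for large $n$ and starting from any bounded stopping time, the time $\theta$ needed for $X$ to exceed $3b$ satisfies
\begin{equation}\label{exit}
E\theta\le Cb^2 .
\end{equation}
Conditions C1, C2 and C4 hold at stopping times, so we may relabel the starting date as $0$. We may also assume $X_0\le3b$, since $\theta=0$ otherwise.

Put $Q_t=W_t^2+H(U_t)$. When $W_t\ge0$, \eqref{drift} and \eqref{qv} give
\[
E(Q_{t+1}-Q_t\mid\F_t)\ge\sigma^2-2W_t\gamma^--CW_t(1+X_t)^{-1-c}-\rho(X_t).
\]
Because $c>0$, there is a constant $x_0$ such that, for large $n$, the right-hand side is at least $\sigma^2/2$ when $x_0\le X_t\le3b$. Choose a constant $q_0$ such that $Q_t>q_0$ implies $X_t\ge x_0$, and let $R_t=(Q_{t\wedge\theta}-q_0)^+$. Then $R$ is a nonnegative submartingale, and its drift is at least $\sigma^2/2$ on $\{\theta>t,\,R_t>0\}$.

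Choose a constant $x_1$ such that $X_t>x_1$ implies $Q_t\ge q_0+1$. Let $m=m(x_1)$, and take $n$ so large that $3b\ge x_1$. On $\{\theta>t,\,R_t=0\}$, condition C4 shows that $R$ reaches $1$ within $m$ steps with conditional probability at least $1/m$. By Doob's inequality, $E(R_{t+m}\mid\F_t)\ge1/m$ on that event. Combining the two cases,
\[
ER_{t+m}-ER_t\ge P(\theta>t)/C .
\]
Summing over $t<N$ gives $E(\theta\wedge N)\le C\,ER_{N+m}$. On the other hand, by C1,
\[
ER_{N+m}\le Cb^2+C\,E\max_{t\le\theta\wedge(N+m)}|X_t-X_{t-1}|^2\le Cb^2+C\{E(\theta\wedge N)+m\}^{2/p}.
\]
Since $2/p<1$, these two inequalities bound $E(\theta\wedge N)$ by $Cb^2$. Letting $N\to\infty$ proves \eqref{exit}.

\emph{Step 3: conclusion.} The dates $t<n$ with $I_t=0$ form at most $D_n+1$ runs, each starting at a stopping time. On the event \eqref{onoff}, the length of a run is at most the corresponding $\theta$. For fixed $L$, the sum of the first $L\sqrt n/b$ of these times has mean at most $CLb\sqrt n=o(n)$. By Lemma~\ref{spell}(i), $D_n+1=O_P(\sqrt n/b)$. Hence $n-N_n=o_P(n)$.

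By \eqref{onoff}, it follows that $n^{-1}\sum_{t<n}E\rho(X_t)\to0$. Summing \eqref{qv} over each block then gives \eqref{var}. Lastly, let $\tilde g$ solve the Poisson equation for $g$. By C2,
\[
g(U_t)-\pi g=\tilde g(U_t)-E\{\tilde g(U_{t+1})\mid\F_t\}+O\{(1+X_t)^{-1-c}\}.
\]
The sum over $t<n$ consists of a telescoping term, a martingale with bounded increments, and a remainder that is $o_P(n)$. This proves the last assertion.
\end{proof}

\subsection{Estimation and tests}

\begin{proof}[Proof of Theorem~\ref{est}]
Passing to subsequences, we may assume that all the $P_n$ belong to the same family. Lemmas~\ref{laff} and~\ref{lhom} verify the hypotheses of Lemma~\ref{spell}(iii), and Lemma~\ref{clt} gives the normal limit. Equation \eqref{oracle} follows from the expansion in Lemma~\ref{laff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
By compactness, it suffices to consider sequences $P_n$ in one family such that $\sqrt n\,\gamma_n/\sigma_n\to\kappa\in[-\infty,\infty]$. If $\kappa=-\infty$, then $T_n\to-\infty$ by Lemma~\ref{spell}(ii). Otherwise Theorem~\ref{est} applies. It gives $T_n\stackrel d\to\mathcal N(\kappa,1)$ if $\kappa$ is finite, and $T_n\to\infty$ if $\kappa=\infty$. In every case $P_n(T_n\le x)\to\Phi(x-\kappa)$.
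\end{proof}

\begin{proof}[Proof of Proposition~\ref{sign}]
If $\gamma\ge0$, then $N_n/n\to1$ in probability, and $I_t=1$ implies $y_t\ge b-\ell$. This gives (ii).

Now let $\gamma<0$. In the homogeneous family, \eqref{drift} gives $E(W_{t+1}^2-W_t^2\mid\F_t)\le C-2|\gamma|X_t$. Hence $n^{-1}\sum_{t\le n}EX_t$ is bounded, and (i) follows from A1. In the affine family, take $\delta=1$ as before. By \eqref{terms} and Burkholder's inequality, for $x>0$,
\[
P\big(\log|A_{t,t-j}B_{t-j}|>x-|\gamma|j/2\big)\le C(1+j)^{p/2}(x+|\gamma|j/2)^{-p}.
\]
Since $p>2$, the sum of these bounds over $j\ge0$ tends to zero as $x\to\infty$. So $(|V_t|)$ is tight. Moreover $|V_t|\ge|B_t|$, and (i) follows from A1 and B3.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{opt}]
Write $\tau=n^{-1/2}$. Constants may now depend on $\psi$. For large $n$, the density factors lie in $[1/2,2]$. Thus A1, C1 and C4 hold under $P_{n,\psi}$ with enlarged $K$ and $m$. If $\varphi$ is a test function in C2, then so is $\varphi\psi/C$. Hence C2 holds with the kernel
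\[
d\Pi_u^\tau=\frac{(1+\tau\psi)\,d\Pi_u}{\int(1+\tau\psi)\,d\Pi_u}.
\]
This kernel is within $C\tau$ of $\Pi_u$ in total variation. Choose $j$ such that the $j$-step chain of $\Pi$ has Dobrushin coefficient at most $1/4$. For small $\tau$, that of $\Pi^\tau$ is at most $1/2$, which gives C3. It follows that $\pi^\tau\to\pi$ in total variation, that $G^\tau\to G$ uniformly, and that $\sigma(P_{n,\psi})\to\sigma$.

The term $G(u')-G(u)$ has stationary mean zero under $\Pi^\tau$, and $\int\chi\,d\Pi_u=0$. Therefore
\[
\gamma(P_{n,\psi})=\iint\chi\,d\Pi^\tau_u\,\pi^\tau(du)=\tau\langle\psi,\chi\rangle+o(\tau).
\]
The limiting power of $\mathrm C^{\rm ST}$ now follows from Theorem~\ref{test}.

A Taylor expansion gives, under $P_0$ and on $\F_n$,
\[
\log\frac{dP_{n,\psi}}{dP_0}=\tau\sum_{t=1}^n\{\psi_t-E_0(\psi_t\mid\F_{t-1})\}-\frac1{2n}\sum_{t=1}^n\Var_0(\psi_t\mid\F_{t-1})+o_P(1).
\]
By C2 and Lemma~\ref{lhom}, the average conditional variance tends to $\|\psi\|^2$. The first term is linear in $\psi$ and asymptotically $\mathcal N(0,\|\psi\|^2)$, by the martingale central limit theorem. By Le Cam's third lemma, $\log(dP_{n,\psi}/dP_{n,\psi'})$ converges under $P_{n,\psi'}$ to $\mathcal N(-s^2/2,s^2)$, where $s=\|\psi-\psi'\|$. If $\langle\psi',\chi\rangle<0$, the Neyman--Pearson lemma thus yields
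\[
\limsup E_{n,\psi}\phi_n\le\Phi(\|\psi-\psi'\|-z_{\underline\alpha}).
\]
Take $\psi'=\psi-\lambda\chi'$, where $\chi'\in\Psi$ is close to $\chi$ and $\lambda$ is slightly larger than $\langle\psi,\chi\rangle/\langle\chi',\chi\rangle$. Then $\|\psi-\psi'\|$ is arbitrarily close to $\langle\psi,\chi\rangle/\sigma$, which proves the bound. Problem \eqref{H2} is handled by reversing signs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
The model is a case of Example 2. Indeed, $0\le\log[1+\omega/\{a(\eta_1)h\}]\le\omega/(\beta h)$, and C4 holds because $P\{a(\eta_1)>1\}>0$. With $U_t=\eta_t$ we have $G=0$, and $\chi=\delta^{-1}\log a(u')$ almost surely under $\Pi_u$. So $\chi$ is a limit of bounded functions of $u'$. When $\psi$ depends on $u'$ alone, the $\eta_t$ remain i.i.d.\ under $P_{n,\psi}$. Let $s^2$ be their second moment. Replacing $\eta_t$ by $\eta_t/s$ and $(h_t,\omega,\alpha_\pm)$ by $s^\delta(h_t,\omega,\alpha_\pm)$ restores the normalization in \eqref{fz}.
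\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $y_t=X_t$, where $X_0=0$ and $X_{t+1}=\{X_t+\nu(X_t)+\eta_{t+1}\}^+$ with independent standard normal $\eta_t$. Take $\nu(x)=\nu_1$ for $x\le L$ and $\nu(x)=\nu_2$ for $x>L$, with $|\nu_i|\le1$. The limit kernel is $\mathcal N(\nu_2,1)$, so $\gamma=\nu_2$ and $\sigma=1$. The left-hand side of C2 is at most $|\nu_1-\nu_2|1_{\{X_t\le L\}}+Ce^{-X_t}$. The law therefore belongs to a fixed class provided that $|\nu_1-\nu_2|(1+L)^{1+c}\le4$. Until $X$ exceeds $L$, it coincides with the law for which $\nu\equiv\nu_1$.

For (i), take $L=\lambda\sqrt n$ and $\nu_1=-\nu_2=1/L$, with $\lambda>1$. The total variation distance between the two laws of the sample is at most
\[
P\Big(\max_{t\le n}X_t>L\Big)\le2\exp\{-(\lambda-1/\lambda)^2/8\}.
\]
Under \eqref{main}, the two values of $P(T_n\le0)$ would differ by $\Phi(1/\lambda)-\Phi(-1/\lambda)$ in the limit. This is impossible when $\lambda$ is large.

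For (ii), take $\nu_1=-1/2$, $L=2\log n$ and $\nu_2=\nu_1+(1+L)^{-1-c}$. The exponential martingale inequality gives $P(\max_{t\le n}X_t>L)\le ne^{-L}=1/n$. The two laws are asymptotically indistinguishable, and their exponents differ by $(1+L)^{-1-c}$.
\end{proof}

\subsection{Complements}\label{compl}

The constant $K$ may have to be enlarged in the following verifications.

\medskip\noindent\emph{Example 1.} Let $A_t$ have first column $(a_{1t},\dots,a_{dt})'$, ones on the superdiagonal and zeros elsewhere. Let $B_t=(\omega_t,0,\dots,0)'$. Then $h_{t+1}$ is the first coordinate of $V_t$ in \eqref{aff}. Each entry of $A_{2d}\cdots A_1$ is at least a product of $2d$ factors taken among $1$, $a_{1t}$ and $a_{dt}$. This gives B2 with $r=2d$. Since $|V_t|$ is bounded away from zero, the increments of $\log|V_t|$ are bounded in $L^p$. For $t>r$, assumption A1 then follows from $e^{-\Lambda_{t-1-r}}|V_{t-1-r}|\le h_t\le|V_{t-1}|$. For $t\le r$ it is immediate.

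\medskip\noindent\emph{Example 2.} Take $X_t=\delta^{-1}\log(h_{t+1}/\underline h)$ and $U_t=\eta_t$. Let $\Pi_u$ be the law of $(\delta^{-1}\log a(\eta_1),\eta_1)$, so that C3 is trivial. Coupling $\mu_t$ and $\Pi_u$ through $\eta_{t+1}$ gives C1 and C2. The difference $y_t-X_t$ equals $\log|\eta_t|-(X_t-X_{t-1})$ up to a constant. Hence A1 holds, even conditionally on $\F_{t-1}$.

\medskip\noindent\emph{Example 3.} Take $X_t=\log(1+\|V_t\|)$ and $U_t=V_t/\|V_t\|$, defined arbitrarily if $V_t=0$. Let $\Pi_u$ be the law of $(\log\|w\|,w/\|w\|)$, where $w=(g_\infty(u)+s_\infty(u)\eta_1,u_1,\dots,u_{d-1})$. The variable $\epsilon_{t+1}/(1+\|V_t\|)$ has a bounded conditional density and is at most $K(1+|\eta_{t+1}|)$ in absolute value. The same is true of $w_1$. This gives A1 and C1, and C4 holds because $f$ is positive.

By the condition on $f'$, the conditional law of $V_{t+1}/\|V_t\|$ is within $O(e^{-X_t/K})$ of the law of $w$ in total variation. Moreover, $\|V_{t+1}\|\ge\|V_t\|^{1/2}$ outside an event of conditional probability $O(e^{-X_t/2})$. Thus, for large $X_t$, the increment $X_{t+1}-X_t$ is exponentially close to $\log(\|V_{t+1}\|/\|V_t\|)$ outside that event. With C1 and H\"older's inequality, we obtain C2 at an exponential rate. Finally, start the homogeneous recursion from any unit vector. Its next $d$ values have a joint density that is uniformly bounded below on $[1,2]^d$. This is Doeblin's condition, and C3 follows.

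\medskip\noindent\emph{Condition A2 of FZ.} At $\gamma=0$, this condition requires that
\[
E\Big\{1+\sum_{i=1}^{t-1}a(\eta_1)\cdots a(\eta_i)\Big\}^{-1}=o(t^{-1/2}).
\]
If $h_1=\omega$ in \eqref{fz}, the left-hand side equals $E(\omega/h_t)$. Let $S_n=\sum_{t\le n}\log a(\eta_t)$. Then
\[
\frac1\beta\sum_{t=1}^n\frac\omega{h_t}\ge\sum_{t=1}^n\log\Big\{1+\frac{\omega}{a(\eta_t)h_t}\Big\}=\log\frac{h_{n+1}}{\omega}-S_n\ge-S_n .
\]
Hence $\sum_{t\le n}E(\omega/h_t)\ge\beta ES_n^-$. When $a(\eta_1)$ is nondegenerate, this is of order $\sqrt n$, which contradicts the condition. The order $t^{-1/2}$ of such expectations is classical for branching processes in a random environment [Kozlov (1976)].

\section{Concluding remarks}\label{s7}

Near the boundary of the stationarity region, a volatility process spends almost all of its time at high levels. There its growth rate can be read directly from the data, provided that the dates are selected in a way that does not accumulate observation noise. This is why one statistic serves for all the models considered here, and why it loses nothing against the QMLE in model \eqref{fz}. For the purpose of testing stationarity, the difficulties of higher-order models raised by FZ can be bypassed.

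The results are asymptotic. In a finite sample, $b$ must be large compared with the observation noise and small compared with $\sigma\sqrt n$. When $\sigma$ is small, this calls for long series or for a smoothed proxy $y_t$. We have not studied finite-sample performance or a data-driven choice of $b$. Theorem~\ref{opt} does not exclude gains in power from knowing the innovation density, or from exploiting independence of the innovations in a higher-order model. Finally, Proposition~\ref{sharp} shows that a different theory is needed when the drift of log-volatility approaches its limit at the rate $1/x$. Stability at $\gamma=0$ then depends on the coefficient of $1/x$ [Lamperti (1963)], and optimal tests for that case remain to be found.

\begin{thebibliography}{99}
\small
\bibitem{BC} Bandi, F. M. and Corradi, V. (2014). Nonparametric nonstationarity tests. \emph{Econometric Theory} \textbf{30} 127--149.
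\bibitem{BP} Bougerol, P. and Picard, N. (1992). Strict stationarity of generalized autoregressive processes. \emph{Ann. Probab.} \textbf{20} 1714--1730.
\bibitem{CN} Chan, N. H. and Ng, C. T. (2009). Statistical inference for non-stationary GARCH$(p,q)$ models. \emph{Electron. J. Stat.} \textbf{3} 956--992.
\bibitem{CHS} Choi, S., Hall, W. J. and Schick, A. (1996). Asymptotically uniformly most powerful tests in parametric and semiparametric models. \emph{Ann. Statist.} \textbf{24} 841--861.
\bibitem{CP} Cline, D. B. H. and Pu, H. H. (2004). Stability and the Lyapounov exponent of threshold AR-ARCH models. \emph{Ann. Appl. Probab.} \textbf{14} 1920--1949.
\bibitem{DF} Dickey, D. A. and Fuller, W. A. (1979). Distribution of the estimators for autoregressive time series with a unit root. \emph{J. Amer. Statist. Assoc.} \textbf{74} 427--431.
\bibitem{ERS} Elliott, G., Rothenberg, T. J. and Stock, J. H. (1996). Efficient tests for an autoregressive unit root. \emph{Econometrica} \textbf{64} 813--836.
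\bibitem{FZ12} Francq, C. and Zako\"ian, J.-M. (2012). Strict stationarity testing and estimation of explosive and stationary generalized autoregressive conditional heteroscedasticity models. \emph{Econometrica} \textbf{80} 821--861.
\bibitem{FZ13} Francq, C. and Zako\"ian, J.-M. (2013). Inference in nonstationary asymmetric GARCH models. \emph{Ann. Statist.} \textbf{41} 1970--1998.
\bibitem{Go} Gordin, M. I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} 1174--1176.
\bibitem{GLL} Guo, S., Li, D. and Li, M. (2019). Strict stationarity testing and GLAD estimation of double autoregressive models. \emph{J. Econometrics} \textbf{211} 319--337.
\bibitem{HH} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.
\bibitem{He} Hennion, H. (1997). Limit theorems for products of positive random matrices. \emph{Ann. Probab.} \textbf{25} 1545--1587.
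\bibitem{JR} Jensen, S. T. and Rahbek, A. (2004). Asymptotic inference for nonstationary GARCH. \emph{Econometric Theory} \textbf{20} 1203--1226.
\bibitem{Ko} Kozlov, M. V. (1976). On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} \textbf{21} 791--804.
\bibitem{La} Lamperti, J. (1963). Criteria for stochastic processes II: Passage-time moments. \emph{J. Math. Anal. Appl.} \textbf{7} 127--145.
\bibitem{LGZ} Li, D., Guo, S. and Zhu, K. (2019). Double AR model without intercept: An alternative to modeling nonstationarity and heteroscedasticity. \emph{Econometric Rev.} \textbf{38} 319--331.
\bibitem{Mc} McLeish, D. L. (1975). A maximal inequality and dependent strong laws. \emph{Ann. Probab.} \textbf{3} 829--839.
\bibitem{MT} Meyn, S. P. and Tweedie, R. L. (1993). \emph{Markov Chains and Stochastic Stability}. Springer, London.
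\bibitem{MP} M\"orters, P. and Peres, Y. (2010). \emph{Brownian Motion}. Cambridge Univ. Press, Cambridge.
\bibitem{PP} Phillips, P. C. B. and Perron, P. (1988). Testing for a unit root in time series regression. \emph{Biometrika} \textbf{75} 335--346.
\bibitem{Se} Seneta, E. (1981). \emph{Non-negative Matrices and Markov Chains}, 2nd ed. Springer, New York.
\bibitem{Tr} Trapani, L. (2021). Testing for strict stationarity in a random coefficient autoregressive model. \emph{Econometric Rev.} \textbf{40} 220--256.
\end{thebibliography}

\end{document}
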